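\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Dia}{\Diamond}
\newcommand{\var}{\mathrm{var}}
\renewcommand{\phi}{\varphi}

\title{Irreducible Arguments in the Relational Syllogistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Pratt-Hartmann and Moss proved that the relational syllogistic with
negated nouns has no finite, sound and complete system of syllogistic
rules, even with \emph{reductio ad absurdum}. We show that no
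enlargement of the language repairs this, and we measure the failure.
For every $m$, their largest fragment contains an unsatisfiable set of
sentences in $m$ nouns whose every refutation, in any language, has a
single step involving at least $m$ nouns. This is optimal. Without
relative clauses the bound is at least $m-7$ for large $m$, and it
remains linear when only one verb is allowed. For the fragment with
relative clauses but no negated nouns, we remove the hypothesis
$\textsc{PTime}\neq\textsc{NPTime}$ from their theorem that no direct
system is refutation-complete: \emph{reductio} must be nested to linear
depth and applied exponentially often.
\end{abstract}

\tableofcontents

\section{Introduction}
Aristotle held that every demonstration proceeds through three terms
and no more (\emph{Prior Analytics}, I.25). An argument which seems to
need four, such as
\begin{equation*}
\begin{array}{l}
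\textsf{Every oboist is a musician}\\
\textsf{Every musician is a traveller}\\
\textsf{No traveller is a hermit}\\
\hline
\textsf{No oboist is a hermit},
\end{array}
\end{equation*}
is on this view a chain of smaller arguments. Any finite calculus of
syllogisms embodies a similar thesis, with some other number in place of
three. This paper asks how far the thesis fails once sentences may
contain transitive verbs.

We work with the fragments of Pratt-Hartmann and Moss~\cite{phm}. Their
relational syllogistic $\cR$ has sentences such as \textsf{Every oboist
admires some hermit}. The fragment $\cR^*$ adds relative clauses in
subjects, $\cR^\dagger$ adds negated nouns, and $\cR^{*\dagger}$ adds
both. They proved three negative results on finite sets of sound
syllogistic rules. First, $\cR$ has no complete \emph{direct} system,
that is, none without \emph{reductio ad absurdum}. Second, if
$\textsc{PTime}\neq\textsc{NPTime}$, no direct system even refutes all
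unsatisfiable subsets of $\cR^*$. Third, $\cR^\dagger$ and
$\cR^{*\dagger}$ have no complete system, with \emph{reductio} or
without it. In each case the rules are required to stay within the
fragment, and this matters: Pratt-Hartmann~\cite{revisited} later found
an extension of $\cR$ which does have a complete direct system.

We show that the second and third results survive every extension, that
neither needs a complexity-theoretic hypothesis, and that both have
sharp quantitative forms. We allow derivations to use auxiliary
sentences with any isomorphism-invariant meaning, and any valid
inferences among them. The \emph{width} of a derivation is the greatest
number of nouns in any one of its steps. An unsatisfiable set in $m$
nouns can of course be refuted in width $m$, by a single step. We prove
the following.
\begin{enumerate}
\item[(i)] For $\cR^{*\dagger}$, width $m$ may be necessary, for every
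  $m$ (Theorem~\ref{thm:exact}).
\item[(ii)] For $\cR^\dagger$, width $m-7$ may be necessary, for every
  large $m$ (Theorem~\ref{thm:seven}). Width $\Omega(m)$ may be necessary
  even if there is only one verb (Theorem~\ref{thm:oneverb}).
\item[(iii)] For $\cR^*$, again with one verb, direct refutations may
  need width $\Omega(m)$. At any fixed width, \emph{reductio} may have to
  be nested to depth $\Omega(m)$ and applied $2^{\Omega(m)}$ times
  (Theorem~\ref{thm:star}).
\end{enumerate}
The only outside result used in the proofs is a standard lower bound on
resolution width, and it is needed only for (iii).

\section{Preliminaries}
\subsection{The fragments and their extensions}
\paragraph{Syntax}
We recall the definitions of~\cite{phm}. There are countably many
\emph{nouns} (unary atoms) and \emph{verbs} (binary atoms). A
\emph{literal} $l$ is a noun $p$ or its complement $\bar p$, and a
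\emph{binary literal} $t$ is a verb $r$ or its complement $\bar r$. An
\emph{e-term} has one of the forms $l$, $\exists(l,t)$, $\forall(l,t)$.
It is a \emph{c-term} if it has one of the forms $l$, $\exists(p,t)$,
$\forall(p,t)$ with $p$ a noun, and it is \emph{positive} if it contains
no complement. The bar is extended to an involution on e-terms by
$\overline{\exists(l,t)}=\forall(l,\bar t)$.

The fragment $\cR^{*\dagger}$ consists of all formulas $\forall(e,f)$
and $\exists(e,f)$, where $e$ and $f$ are e-terms. In $\cR^\dagger$, at
least one of $e$, $f$ must be a literal. The fragment $\cR^*$ consists
of the formulas $\exists(c,d)$, $\exists(d,c)$, $\forall(c,d)$ and
$\forall(d,\bar c)$, where $c$ and $d$ are c-terms and $c$ is positive.
Requiring $c$ to be a noun gives $\cR$. The verb-free parts of $\cR$ and
$\cR^\dagger$ are called $\cS$ and $\cS^\dagger$.

\paragraph{Semantics}
A \emph{structure} has a non-empty domain, on which nouns denote sets
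and verbs denote binary relations. Bars denote complements. An element
satisfies $\exists(l,t)$ if it bears $t$ to some $l$, and satisfies
$\forall(l,t)$ if it bears $t$ to every $l$. The formula $\forall(e,f)$
says that every $e$ is an $f$, and $\exists(e,f)$ that some $e$ is an
$f$. Thus $\forall(e,f)$ and $\exists(e,\bar f)$ are each other's
negations. We write $\bar\phi$ for the negation of $\phi$, and call any
formula $\exists(e,\bar e)$ an \emph{absurdity}. When we define a
structure, atoms not mentioned are understood to be empty.

The following abbreviations will be useful:
\begin{equation*}
e\to f \ \text{ for }\ \forall(e,f),\qquad
\Dia_r l \ \text{ for }\ \exists(l,r),\qquad
\Box_r l \ \text{ for }\ \forall(\bar l,\bar r).
\end{equation*}
An element satisfies $\Dia_r l$ if some $r$-successor of it satisfies
$l$, and $\Box_r l$ if all of them do. The formula $\bar e\to e$ says
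that everything is an $e$, and $e\to\bar e$ that nothing is.

\paragraph{Extensions}
An \emph{extension} of a fragment $\cF$ is any set of formulas including
$\cF$, subject to the following conditions. Each new formula $\phi$ has
a finite set of nouns, said to \emph{occur} in it, and a truth-value in
each finite structure. It has a negation $\bar\phi$, with the same nouns
and the opposite truth-values. Finally, $\phi$ has the same truth-value
in two structures whenever some bijection between their domains
preserves all verbs and all nouns occurring in $\phi$.

So an extension may contain all of first- or second-order logic, or
quantifiers such as \textsf{most}, and it need not be decidable. The
demand for negations is harmless, since they can always be added.

\subsection{Derivations and their width}
Fix an extension. An \emph{inference} is a pair $\Theta/\theta$, where
$\Theta$ is a finite set of formulas (the antecedents) and $\theta$ is a
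formula. It is \emph{valid} if $\theta$ is true in every finite model of
$\Theta$. \emph{Derivations} are the finite trees generated as follows.
\begin{enumerate}
\item A formula is a derivation of itself, with itself as premise.
\item If $\Theta/\theta$ is valid, derivations of the members of
  $\Theta$ may be joined into a derivation of $\theta$.
\item A derivation of an absurdity may be continued to a derivation of
  $\theta$, discharging any number of occurrences of the premise
  $\bar\theta$. This is the rule (RAA).
\end{enumerate}
A \emph{refutation} of $\Gamma$ is a derivation of an absurdity whose
undischarged premises lie in $\Gamma$. The \emph{width} of a derivation
is the least $k$ such that each of its formulas, and each of its
inferences taken as a whole, contains at most $k$ distinct nouns. Verbs
are not counted. The \emph{depth} is the greatest number of applications
of (RAA) on one branch. A derivation of depth $0$ is \emph{direct}.

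A syllogistic rule in the sense of~\cite{phm} is an inference which may
be applied under any substitution of nouns for nouns and verbs for
verbs. Substitution never increases the number of nouns, and every
formula in a refutation is either an absurdity or an antecedent of an
inference. Hence \emph{the refutations produced by a finite set of sound
rules have bounded width}. From now on, all statements about refutations
apply to an arbitrary extension of the fragment under discussion.

\subsection{Pigeonhole families}
Our results on negated nouns all rest on one lemma. Let $n\geq2$ and
$H=\{1,\dots,n-1\}$. We think of $h\in H^n$ as putting pigeon $i$ into
hole $h_i$. A permutation $\sigma$ of $H$ acts on $H^n$ coordinatewise.
For $g\in H^n$, let $\pi(g)$ be the lexicographically first pair $(i,j)$
with $i<j$ and $g_i=g_j$. Such a pair exists, and $\pi(\sigma g)=\pi(g)$.

Suppose that some nouns have each been assigned an \emph{owner} in
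$\{1,\dots,n\}$. We say that $h$ \emph{separates} a formula or inference
if $h_i\neq h_j$ whenever $i$ and $j$ are distinct owners of nouns
occurring in it. A \emph{pigeonhole family of order $n$} for $\Gamma$
consists of such an assignment of owners, together with finite
structures $\fA_h$ ($h\in H^n$), satisfying three conditions.
\begin{enumerate}
\item[(P1)] The domain, the verbs and the ownerless nouns of $\fA_h$ do
  not depend on $h$. A noun with owner $i$ depends only on $h_i$.
\item[(P2)] $\fA_h\cong\fA_{\sigma h}$ for every permutation $\sigma$ of
  $H$.
\item[(P3)] If $\gamma\in\Gamma$ and $h$ separates $\gamma$, then
  $\fA_h\models\gamma$.
\end{enumerate}

\begin{lemma}\label{lma:php}
If $\Gamma$ has a pigeonhole family of order $n$, then every refutation
of $\Gamma$ has width at least $n$.
\end{lemma}
\begin{proof}
Let $\phi$ have fewer than $n$ nouns. Then some $h$ separates $\phi$. If
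$h'$ does too, there is a permutation $\sigma$ such that $\sigma h$ and
$h'$ agree at all owners of nouns of $\phi$. By (P2), $\phi$ has the
same truth-value in $\fA_h$ and $\fA_{\sigma h}$. By (P1), it has the
same truth-value in $\fA_{\sigma h}$ and $\fA_{h'}$. Call $\phi$
\emph{accepted} if this common value is true. Then exactly one of $\phi$
and $\bar\phi$ is accepted, and no absurdity is accepted.

We show by induction that a derivation of width less than $n$ whose
undischarged premises are accepted has an accepted conclusion. For a
lone premise this is trivial. Suppose the last step is an inference
$\Theta/\theta$, and choose $h$ separating the whole inference. The
members of $\Theta$ are accepted by inductive hypothesis, so
$\fA_h\models\Theta$. Hence $\fA_h\models\theta$, and $\theta$ is
accepted. Suppose the last step obtains $\theta$ by (RAA). If $\theta$
were not accepted, $\bar\theta$ would be, and the inductive hypothesis
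would give an accepted absurdity.

By (P3), all members of $\Gamma$ with fewer than $n$ nouns are accepted.
So $\Gamma$ has no refutation of width less than $n$.
\end{proof}

\section{$\cR^*$: no systems of bounded depth}\label{sec:star}
Since $\cR^*$ has a finite complete system with
(RAA)~\cite[Section~5]{phm}, Lemma~\ref{lma:php} cannot give unbounded
width here. We use instead the following fact, which is witnessed by
Tseitin formulas on $3$-regular expanders.

\begin{proposition}[Ben-Sasson and Wigderson~\cite{bsw}]\label{prop:bsw}
There is an integer $c_0$ such that, for every $n\geq3$, some
unsatisfiable set $F$ of at most $c_0n$ three-literal propositional
clauses has no resolution refutation in which every clause has at most
$n$ literals.
\end{proposition}

\paragraph{Setting up the proof}
Fix such $n$ and $F$. Take nouns $p_\lambda$, $q_\lambda$, $q'_\lambda$
for each propositional literal $\lambda$ over the variables of $F$, a
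noun $o_C$ for each $C\in F$, and one verb $r$. This makes at most
$19c_0n$ nouns. Let $\Gamma_F$ consist of the following
$\cR^*$-formulas, where \eqref{eq:s1} and \eqref{eq:s2} are taken for
every literal $\lambda$, and \eqref{eq:s3} for every clause
$C=\lambda\vee\mu\vee\nu$ of $F$, with its literals in some fixed order:
\begin{align}
&\forall(p_\lambda,\forall(p_{\neg\lambda},r)),\qquad
 \forall(p_\lambda,\forall(p_{\neg\lambda},\bar r)), \label{eq:s1}\\
&\forall(\forall(p_\lambda,r),\exists(q_\lambda,r)),\qquad
 \forall(\forall(p_\lambda,r),\exists(q'_\lambda,\bar r)), \label{eq:s2}\\
&\forall(\forall(p_\lambda,r),\forall(o_C,r)),\qquad
 \forall(q_\mu,\forall(o_C,\bar r)),\qquad
 \forall(q'_\nu,\exists(o_C,r)). \label{eq:s3}
\end{align}

\begin{lemma}\label{lma:starunsat}
$\Gamma_F$ is unsatisfiable.
\end{lemma}
\begin{proof}
Suppose it has a model. By \eqref{eq:s1}, for each variable $x$, one of
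$p_x$ and $p_{\neg x}$ is empty. So there is a truth-assignment such
that $p_\lambda$ is empty whenever $\lambda$ is false. It falsifies some
clause $C=\lambda\vee\mu\vee\nu$ of $F$. Every element then satisfies
$\forall(p_\lambda,r)$, $\forall(p_\mu,r)$ and $\forall(p_\nu,r)$. By
\eqref{eq:s2}, $q_\mu$ and $q'_\nu$ are non-empty. By \eqref{eq:s3},
$o_C$ is non-empty, and any $q_\mu$ bears $r$ both to every $o_C$ and to
none. This is impossible.
\end{proof}

For each total truth-assignment $\alpha$, define a structure
$\fB_\alpha$ on $\{0,1,2\}$ in which $r$ is
$\{(0,1),(0,2),(1,2),(2,2)\}$. Interpret
$(p_\lambda,q_\lambda,q'_\lambda)$ as $(\{0\},\emptyset,\emptyset)$ if
$\lambda$ is true, and as $(\emptyset,\{2\},\{0\})$ if $\lambda$ is
false. For $C=\lambda\vee\mu\vee\nu$, interpret $o_C$ as $\{1\}$ if
$\lambda$ is true, as $\{2\}$ if $\lambda$ is false and $\mu$ is true,
and as $\emptyset$ otherwise.

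\begin{lemma}\label{lma:starmodel}
$\fB_\alpha$ satisfies \eqref{eq:s1} and \eqref{eq:s2}. It satisfies
\eqref{eq:s3} for each clause $C$ true under $\alpha$.
\end{lemma}
\begin{proof}
One of $p_\lambda$, $p_{\neg\lambda}$ is empty, which gives
\eqref{eq:s1}. Nothing bears $r$ to $0$, so $\forall(p_\lambda,r)$ is
empty if $\lambda$ is true. If $\lambda$ is false, everything satisfies
$\exists(q_\lambda,r)$ and $\exists(q'_\lambda,\bar r)$, with witnesses
$2$ and $0$. This gives \eqref{eq:s2}.

Consider \eqref{eq:s3}. If $\lambda$ is true, the first formula is
vacuous, and the others hold because $(2,1)\notin r$ and $(0,1)\in r$.
If $\lambda$ is false and $\mu$ is true, the second is vacuous, and the
others hold because everything bears $r$ to $2$. If only $\nu$ is true,
then $o_C$ and $q'_\nu$ are empty, so all three hold.
\end{proof}

Associate with $p_\lambda$, $q_\lambda$ and $q'_\lambda$ the variable of
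$\lambda$, with $o_C$ the variables of $C$, and with other nouns no
variables. For a formula or inference $\phi$, let $\var(\phi)$ be the
set of variables associated with its nouns. The truth-value of a formula
$\phi$ in $\fB_\alpha$ depends only on the restriction of $\alpha$ to
$\var(\phi)$. We may therefore speak of the truth of $\phi$ \emph{under}
any partial assignment defined on $\var(\phi)$.

An \emph{$s$-strategy} is a non-empty set $\cH$ of partial assignments,
closed under restriction, such that no member falsifies a clause of $F$,
and each member defined on fewer than $s$ variables can be extended
within $\cH$ to any further variable. We say that $\cH$ \emph{supports}
$\phi$ if $\phi$ is true under every member of $\cH$ defined on
$\var(\phi)$. By Lemma~\ref{lma:starmodel}, every strategy supports each
formula of $\Gamma_F$, since the formulas \eqref{eq:s3} all contain
$o_C$. The next lemma is due to Atserias and Dalmau~\cite{ad}.

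\begin{lemma}\label{lma:strategy}
There is an $n$-strategy.
\end{lemma}
\begin{proof}
Call a clause \emph{narrow} if it is derivable from $F$ by resolution
using only clauses of at most $n$ literals. Let $\cH$ be the set of
partial assignments falsifying no narrow clause. It is closed under
restriction and contains the empty assignment. Suppose $\alpha\in\cH$ is
defined on fewer than $n$ variables, and both its extensions to a
variable $x$ falsify narrow clauses. These clauses contain $x$ with
opposite signs. Their resolvent is falsified by $\alpha$, so it has
fewer than $n$ literals and is narrow, a contradiction.
\end{proof}

\begin{lemma}\label{lma:depth}
Let $\cH$ be a $3kj$-strategy supporting every member of $\Theta$. Then
any refutation of $\Theta$ of width at most $k$ has depth at least $j$,
and contains at least $2^j-1$ applications of \textup{(RAA)}.
\end{lemma}
\begin{proof}
We use induction on the number $N$ of applications of (RAA), for all
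$j$, $\cH$ and $\Theta$ at once. We may assume $j\geq1$.

If $\cH$ supports the antecedents of a valid inference with at most $k$
nouns, it supports the conclusion $\theta$. Indeed, the inference has at
most $3k$ variables, so a member of $\cH$ with domain $\var(\theta)$
extends within $\cH$ to all of them. The antecedents are true under this
extension, hence so is $\theta$. Moreover, $\cH$ supports no absurdity,
since some member is defined on its variables. Therefore $N>0$.

Choose an application of (RAA) with no other between it and the root,
and let $\theta$ be its conclusion. Above it stands a refutation $D_1$
of $\Theta\cup\{\bar\theta\}$. Deleting $D_1$ and treating $\theta$ as a
premise leaves a refutation $D_2$ of $\Theta\cup\{\theta\}$. Together,
$D_1$ and $D_2$ contain $N-1$ applications of (RAA). If $\cH$ supports
$\bar\theta$ or $\theta$, the inductive hypothesis for $D_1$ or $D_2$
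finishes the proof.

Otherwise, there are $\beta_1,\beta_2\in\cH$ with domain $\var(\theta)$,
under which $\theta$ is false and true, respectively. Let $\cH_i$ be the
set of $\alpha$ compatible with $\beta_i$ such that
$\alpha\cup\beta_i\in\cH$. As $|\var(\theta)|\leq3k$, this is a
$3k(j-1)$-strategy included in $\cH$. Thus $\cH_1$ supports
$\Theta\cup\{\bar\theta\}$ and $\cH_2$ supports $\Theta\cup\{\theta\}$.
By inductive hypothesis, each $D_i$ has depth at least $j-1$ and at
least $2^{j-1}-1$ applications of (RAA). So the given refutation has
depth at least $j$, and $N\geq2^j-1$.
\end{proof}

\begin{theorem}\label{thm:star}
There is $\varepsilon>0$ such that, for all sufficiently large $m$, some
finite unsatisfiable set of $\cR^*$-formulas with one verb and at most
$m$ nouns has the following property. Every refutation of it of width
$k$ has depth at least $j=\lfloor\varepsilon m/k\rfloor$, and contains
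at least $2^j-1$ applications of \textup{(RAA)}. In particular, every
direct refutation has width greater than $\varepsilon m$.
\end{theorem}
\begin{proof}
Put $n=\lfloor m/(19c_0)\rfloor$ and $\varepsilon=1/(57c_0)$, so that
$3kj\leq n$. Apply Lemmas~\ref{lma:starunsat}, \ref{lma:strategy}
and~\ref{lma:depth} to $\Gamma_F$.
\end{proof}

\begin{corollary}\label{cor:star}
No finite set of sound syllogistic rules, in $\cR^*$ or any extension of
it, directly refutes every unsatisfiable set of $\cR^*$-formulas. This
remains so if \textup{(RAA)} is allowed up to any fixed depth.
\end{corollary}

At fixed width, the orders of growth in Theorem~\ref{thm:star} are
correct. The model construction in~\cite[Section~5]{phm} needs its
premises to be a complete set only in order to decide between
$\exists(p,p)$ and $\forall(p,\bar p)$, and otherwise uses direct
derivations. Splitting on these $m$ questions therefore gives
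refutations of bounded width and depth $m$, with fewer than $2^{m+1}$
applications of (RAA).

\section{$\cR^{*\dagger}$: irreducible arguments of every size}
\label{sec:exact}
We now admit negated nouns. The plan, here and in the next two sections,
is to force some element to satisfy all of $p_1,\dots,p_n$, and then to
make that element name two of these nouns which it does not both
satisfy. In the pigeonhole family, the element will be a tuple
$g\in H^n$, satisfying $p_i$ when $g_i=h_i$, and the pair it names will
be $\pi(g)$.

\paragraph{Setting up the proof}
Let $n\geq3$, and list the pairs $(i,j)$ with $1\leq i<j\leq n$
lexicographically as $\pi_1,\dots,\pi_N$. Take nouns $p_1,\dots,p_n$,
verbs $r_1,\dots,r_n$, and verbs $s_k$, $s'_k$ ($1\leq k\leq N$). Let
$\Gamma_n$ consist of the following $\cR^{*\dagger}$-formulas:
\begin{align}
&\overline{\Dia_{r_i}p_i}\to\Dia_{r_i}p_i && (1\leq i\leq n) \label{eq:e1}\\
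&p_j\to\Box_{r_i}p_j && (1\leq j<i\leq n) \label{eq:e2}\\
&\overline{\Dia_{s_1}p_1}\to\Dia_{s_1}p_1,\qquad
 \Dia_{s_N}\bar p_n\to\overline{\Dia_{s_N}\bar p_n} \label{eq:e3}\\
&\Dia_{s_k}\bar p_n\to\Dia_{s_{k+1}}p_1 && (1\leq k<N) \label{eq:e4}\\
&\Dia_{s_k}p_n\to\Dia_{s'_k}p_n && (1\leq k\leq N) \label{eq:e5}\\
&p_i\to\Box_{s'_k}p_i,\qquad p_j\to\Box_{s'_k}\bar p_i
  && (\pi_k=(i,j)). \label{eq:e6}
\end{align}

\begin{lemma}\label{lma:exactunsat}
$\Gamma_n$ is unsatisfiable.
\end{lemma}
\begin{proof}
In a model, start anywhere and follow witnesses for \eqref{eq:e1} along
$r_1,\dots,r_n$ in turn. By \eqref{eq:e2}, we reach an element $x$
satisfying every $p_i$. By \eqref{eq:e3}, $x$ has an $s_1$-successor.
Let $k$ be greatest such that $x$ has an $s_k$-successor. That successor
satisfies $p_n$, by \eqref{eq:e4} if $k<N$ and by \eqref{eq:e3} if
$k=N$. By \eqref{eq:e5}, $x$ has an $s'_k$-successor, which by
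\eqref{eq:e6} satisfies both $p_i$ and $\bar p_i$, where $\pi_k=(i,j)$.
\end{proof}

\begin{lemma}\label{lma:exactfamily}
$\Gamma_n$ has a pigeonhole family of order $n$.
\end{lemma}
\begin{proof}
The domain consists of $H^n$ together with the $n$-tuples
$x^+=(x,\dots,x,+)$ and $x^-=(x,\dots,x,-)$ for $x\in H$. For $g$ in the
domain, let $\kappa(g)$ be the least $k$ such that the two coordinates
of $g$ indexed by $\pi_k$ agree. As $n\geq3$, we have $\kappa(x^\pm)=1$.
The verbs are interpreted as follows.
\begin{itemize}
\item The $r_i$-successors of $g$ are the elements agreeing with $g$ in
  the first $i-1$ coordinates.
\item The $s_k$-successors of $g$ are all the $x^+$ if $\kappa(g)=k$,
  and all the $x^-$ if $\kappa(g)>k$. There are none if $\kappa(g)<k$.
\item If $\kappa(g)=k$ and $\pi_k=(i,j)$, the only $s'_k$-successor of
  $g$ is $(g_i)^+$. There are none if $\kappa(g)\neq k$.
\end{itemize}
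The noun $p_i$ has owner $i$. In $\fA_h$, it holds of $g$ just when
$g_i=h_i$ or $g_i=+$; the latter can happen only for $i=n$. Condition
(P1) is clear. Applying $\sigma$ coordinatewise, with $+$ and $-$ fixed,
gives the isomorphism required by (P2).

For (P3), note first that \eqref{eq:e1} and \eqref{eq:e2} hold by the
definition of $r_i$. Next, $g$ satisfies $\Dia_{s_k}p_1$ just when
$\kappa(g)\geq k$, a witness being $(h_1)^+$ or $(h_1)^-$. It satisfies
$\Dia_{s_k}\bar p_n$ just when $\kappa(g)>k$, and each of
$\Dia_{s_k}p_n$ and $\Dia_{s'_k}p_n$ just when $\kappa(g)=k$. This gives
\eqref{eq:e3}--\eqref{eq:e5}.

Finally, let $\kappa(g)=k$ and $\pi_k=(i,j)$. Since $i<n$, the successor
$(g_i)^+$ satisfies $p_i$ just when $g$ does. This gives the first
formula of \eqref{eq:e6}. If $h$ separates the second, then
$h_i\neq h_j$. So if $g$ satisfies $p_j$, we have $g_i=g_j=h_j\neq h_i$,
and $(g_i)^+$ satisfies $\bar p_i$.
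\end{proof}

\begin{theorem}\label{thm:exact}
For every $m\geq1$, there is a finite unsatisfiable set of
$\cR^{*\dagger}$-formulas with $m$ nouns, every refutation of which has
width at least $m$.
\end{theorem}
\begin{proof}
For $m\geq3$, use Lemmas~\ref{lma:php}, \ref{lma:exactunsat}
and~\ref{lma:exactfamily}. For $m=1,2$, take $\{\exists(p,\bar p)\}$ and
$\{\forall(p,q),\exists(p,\bar q)\}$, and note that a refutation must
have at least one undischarged premise.
\end{proof}

Thus, for each $m$, some sound rule with $m$ nouns cannot be derived
from all the sound rules with fewer nouns, taken together in any
language.

\section{$\cR^\dagger$: all but seven nouns}\label{sec:seven}
The formulas \eqref{eq:e4} and \eqref{eq:e5} use complex subjects to
keep their place in the list of pairs. In $\cR^\dagger$ this must be
done with nouns, and a separate counter would cost about $2\log_2n$ of
them. We avoid this cost by first setting aside a third of the $p_i$,
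chosen to miss the pair which is to be named, and then re-using those
nouns as the counter.

\paragraph{Keys and moves}
Let $n$ be so large that $\binom{\lfloor n/3\rfloor-3}{3}>\binom n2$.
Partition $P=\{p_1,\dots,p_n\}$ into blocks $B_1$, $B_2$, $B_3$, each of
size at least $\lfloor n/3\rfloor$. For $c\in\{1,2,3\}$, put
$P_c=P\setminus B_c$, and list the two-element subsets of $P_c$ as
$S_{c,1},\dots,S_{c,N_c}$. Take seven further nouns: a noun $z$, and six
\emph{heads} $q$, $q'$, $o_0$, $o_1$, $o_2$, $o_3$.

We single out certain sets of nouns as \emph{keys}. These are $\{q\}$,
$\{q'\}$, $\{o_0\}$ and, for each $c\in\{1,2,3\}$, sets
$K_{c,1},\dots,K_{c,N_c}$ and $L_{c,3}$, $L_{c,2}$, $L_{c,1}$. Each
$K_{c,k}$ consists of $o_c$ and three nouns of $B_c$, and each $L_{c,i}$
consists of $o_c$ and $i$ nouns of $B_c$. We choose them so that
\emph{no key includes another}. To do so, reserve three nouns of $B_c$
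for $L_{c,1}$ and $L_{c,2}$, and use distinct triples of the remaining
nouns for the other keys. Every key contains exactly one head.

A \emph{move} is any of the following triples $(U,K,S)$, where
$c\in\{1,2,3\}$ and $1\leq k<N_c$:
\begin{equation*}
\begin{array}{l|l|l}
U & K & S\\ \hline
\{q,z\} & K_{1,1} & P_1\\
\{q,\bar z\} & \{q'\} & P\\
\{q',z\} & K_{2,1} & P_2\\
\{q',\bar z\} & K_{3,1} & P_3\\
K_{c,k}\cup\{\bar z\} & K_{c,k+1} & P_c
\end{array}
\qquad\quad
\begin{array}{l|l|l}
U & K & S\\ \hline
K_{c,k}\cup\{z\} & L_{c,3} & S_{c,k}\\
K_{c,N_c} & L_{c,3} & S_{c,N_c}\\
L_{c,3} & L_{c,2} & P_c\\
L_{c,2} & L_{c,1} & P_c\\
L_{c,1} & \{o_0\} & P_c
\end{array}
\end{equation*}
The key included in $U$ is the \emph{source} of the move, $K$ is its
\emph{target}, and $S$ is its \emph{cargo}. Three facts can be read off
the table.
\begin{enumerate}
\item[(M1)] Each key other than $\{o_0\}$ is the source either of just
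  one move, which does not mention $z$, or of just two, one with $z$ and
  one with $\bar z$.
\item[(M2)] In every move, $|U|\leq|K|+1$ and $q\notin K$. If the source
  or the target has head $o_c$ with $c\geq1$, then $S\subseteq P_c$.
\item[(M3)] Every maximal chain of moves starting from $\{q\}$ ends at
  $\{o_0\}$. We call such a chain a \emph{route}. There is exactly one
  route for each $c$ and each $k\leq N_c$, namely the one which passes
  from $K_{c,k}$ to $L_{c,3}$. The intersection of its cargoes is
  $S_{c,k}$.
\end{enumerate}

\paragraph{The formulas}
For each move $(U,K,S)$, take a new verb $v$, let $u$ be the head of the
source, and fix an injection $\iota\colon U\setminus\{u\}\to K$, as (M2)
permits. The formulas of the move are
\begin{equation}\label{eq:move}
\begin{aligned}
&u\to\Dia_v\bar q, &\qquad
&l\to\Box_v\iota(l)\quad(l\in U\setminus\{u\}),\\
&p\to\Box_v p\quad(p\in S), &
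&u\to\Box_v o\quad(o\in K\setminus\operatorname{ran}\iota).
\end{aligned}
\end{equation}
Take further verbs $r_1,\dots,r_n$ and $s$. Let $\Delta_n$ consist of
the formulas of all moves, together with the following, for all
$i,j\in\{1,\dots,n\}$ subject to the conditions shown:
\begin{align}
&\exists(q,q),\quad q\to\Dia_{r_i}p_i,\quad q\to\Box_{r_i}q,\quad
 p_j\to\Box_{r_i}p_j\ \ (j<i), \label{eq:d1}\\
&o_0\to\Dia_s o_0,\quad p_i\to\Box_s p_i,\quad
 p_j\to\Box_s\bar p_i\ \ (i<j). \label{eq:d2}
\end{align}
These are $\cR^\dagger$-formulas in $n+7$ nouns.

\begin{lemma}\label{lma:sevenunsat}
$\Delta_n$ is unsatisfiable.
\end{lemma}
\begin{proof}
In a model, \eqref{eq:d1} gives an element satisfying $q$ and all of
$P$, as in Lemma~\ref{lma:exactunsat}. Suppose an element $x$ satisfies
all nouns of a key other than $\{o_0\}$. By (M1), it satisfies all of
$U$ for some move $(U,K,S)$ with that source. By \eqref{eq:move}, it has
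a successor which satisfies all of $K$, and also every noun of $S$ which
$x$ satisfies. Starting from $\{q\}$ and repeating this step, we follow
a route. By (M3), we end at an element satisfying $o_0$ and two distinct
nouns of $P$. This contradicts \eqref{eq:d2}.
\end{proof}

In building the family, we must allow for the fact that a move demands a
successor as soon as its head is satisfied, even if the rest of $U$ is
not. Such demands will be met by elements at which every key is
incomplete.

\begin{lemma}\label{lma:sevenfamily}
$\Delta_n$ has a pigeonhole family of order $n$.
\end{lemma}
\begin{proof}
Given $g\in H^n$ with $\pi(g)=(i,j)$, let $c$ be least such that $B_c$
contains neither $p_i$ nor $p_j$, and let $k$ be such that
$S_{c,k}=\{p_i,p_j\}$. The \emph{route of $g$} is the route determined
by $c$ and $k$.

There are two kinds of element. Each element $x$ comes with a set $F(x)$
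of \emph{fixed} nouns and a set $V(x)\subseteq P$ of \emph{variable}
nouns.
\begin{itemize}
\item An \emph{active} element is a pair $x=(g,J)$, where $g\in H^n$ and
  $J$ is a key on the route of $g$. The set $F(x)$ is $J$, with $z$
  added if the route leaves $J$ by a move with $z\in U$. The set $V(x)$
  is the intersection of $P$ with the cargoes of all moves preceding $J$
  on the route.
\item An \emph{idle} element is a subset $x$ of the $n+7$ nouns which
  includes no key. Here $F(x)=x$ and $V(x)=\emptyset$.
\end{itemize}
In $\fA_h$, each element satisfies its fixed nouns. An active element
$(g,J)$ also satisfies those variable nouns $p_i$ for which $g_i=h_i$.
No other nouns are satisfied. The owner of $p_i$ is $i$, and the other
seven nouns are ownerless.

Let $r_i$ relate $(g,\{q\})$ to $(g',\{q\})$ whenever $g$ and $g'$ agree
in the first $i-1$ coordinates. Let $s$ relate each $(g,\{o_0\})$ to
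itself. The elements satisfying $q$ are exactly the $(g,\{q\})$, and all
of $P$ is variable there. So \eqref{eq:d1} holds. The elements
satisfying $o_0$ are exactly the $(g,\{o_0\})$. By (M3), such an element
can satisfy both $p_i$ and $p_j$, where $i<j$, only if $\pi(g)=(i,j)$
and $h_i=g_i=g_j=h_j$. So each formula of \eqref{eq:d2} holds whenever
$h$ separates it.

Now consider a move $(U,K,S)$, with $v$, $u$ and $\iota$ as above. If
$u\notin F(x)$, then $x$ does not satisfy $u$. We give it no
$v$-successor, and \eqref{eq:move} holds at $x$. Suppose $u\in F(x)$.
Say that $l\in U$ \emph{fails} at $x$ if $l$ is a noun outside $F(x)$,
or if $l=\bar z$ and $z\in F(x)$. A failing literal is false at $x$ in
every $\fA_h$. For if $U$ meets $P$, then $u=o_c$ for some $c\geq1$, and
$U\cap P\subseteq B_c$, whereas $V(x)\subseteq P_c$ by (M2). We give $x$
exactly one $v$-successor, according to two cases.

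\emph{Case 1: no literal fails.} Then $F(x)$ includes the source, so $x$
is active, say $x=(g,J)$. As no key includes another, $J$ is the source.
By (M1) and the definition of $F(x)$, our move is the next on the route
of $g$. Let the successor be $(g,K)$. It satisfies $\bar q$ and all of
$K$. By (M2), $S$ is disjoint from $F(x)$. So any $p\in S$ true at $x$
is variable at $x$, and is therefore variable and true at $(g,K)$. Thus
\eqref{eq:move} holds at $x$.

\emph{Case 2: some literal fails.} Let $l$ be the first such, in a fixed
ordering of $U$. Then $l\neq u$. Let the successor be
\[ y=(K\setminus\{\iota(l)\})\cup S. \]
We check that $y$ is idle. If $K$ is a singleton, $y$ contains no head.
Otherwise $K$ has head $o_c$ with $c\geq1$, and any key included in $y$
has the same head. By (M2), that key is disjoint from $S$, so it is a
proper subset of $K$, which is impossible. Now $y$ satisfies $\bar q$,
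all of $S$, and all of $K$ except $\iota(l)$. The only formula of
\eqref{eq:move} which calls for $\iota(l)$ is $l\to\Box_v\iota(l)$, and
$l$ is false at $x$. Thus \eqref{eq:move} holds at $x$.

This proves (P3). The domain and verbs were defined without reference to
$h$, so (P1) holds. Since $g$ and $\sigma g$ have the same route, the
map which sends $(g,J)$ to $(\sigma g,J)$ and fixes the idle elements is
an isomorphism from $\fA_h$ to $\fA_{\sigma h}$. This is (P2).
\end{proof}

\begin{theorem}\label{thm:seven}
For all sufficiently large $m$, there is a finite unsatisfiable set of
$\cR^\dagger$-formulas with $m$ nouns, every refutation of which has
width at least $m-7$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lma:php}, \ref{lma:sevenunsat}
and~\ref{lma:sevenfamily} with $n=m-7$.
\end{proof}

\section{$\cR^\dagger$: one verb is enough}\label{sec:oneverb}
The sets $\Gamma_n$ and $\Delta_n$ use many verbs, while with no verbs
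at all there is a finite complete system~\cite[Section~3]{phm}. We now
show that linear width is needed as soon as there is one.

\paragraph{Setting up the proof}
Fix $n\geq2$ and a verb $r$, and omit the subscript $r$ from $\Dia$ and
$\Box$. If each $O_i$ is $\Dia$ or $\Box$, we let
$l\to O_1\cdots O_d\,l'$ abbreviate the $\cR^\dagger$-formulas
\[ l\to O_1v_1,\quad v_1\to O_2v_2,\quad\dots,\quad v_{d-1}\to O_d\,l', \]
where $v_1,\dots,v_{d-1}$ are fresh nouns. These formulas imply the
inclusion which the abbreviation displays. Conversely, if that inclusion
holds, they are made true by interpreting $v_i$ as
$O_{i+1}\cdots O_d\,l'$. In the structures we build, fresh nouns are
always interpreted in this way.

Take nouns $z$, $o$, $q_0,\dots,q_n$, nouns $a_k$, $b_k$
($1\leq k\leq n+1$), and nouns $p_k$, $u_k$, $w_k$ ($1\leq k\leq n$). By
a \emph{requirement} we mean one of the $3n$ conditions
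\begin{equation}\label{eq:req}
a_k\Rightarrow u_k\vee a_{k+1},\qquad
b_k\Rightarrow u_k\vee b_{k+1},\qquad
u_k\Rightarrow\bar p_k\vee w_k\qquad(1\leq k\leq n)
\end{equation}
on an element. Requirements are not $\cR^\dagger$-formulas, and must be
enforced indirectly. For each requirement
$C=(l_0\Rightarrow l_1\vee l_2)$, take nouns $x_C$, $y_C$, $y'_C$ and
the formulas
\begin{equation}\label{eq:gadget}
\begin{aligned}
l_0&\to\Dia x_C, \qquad& x_C&\to\Dia\Box y_C, \qquad&
  \bar l_1&\to\Box\Box\Box\,\overline{y_C},\\
&& x_C&\to\Dia\Dia\Box y'_C, &
  \bar l_2&\to\Box\Box\Box\Box\,\overline{y'_C}.
\end{aligned}
\end{equation}
Let $\Sigma_n$ consist of all these, together with the following, for
$1\leq k\leq n$ and $1\leq i<j\leq n$:
\begin{align}
&z\to\Box\Dia o,\qquad \bar z\to\Box\Box\Dia o, \label{eq:o1}\\
&\exists(q_0,q_0),\quad q_{k-1}\to\Box q_k,\quad q_{k-1}\to\Dia p_k,\quad
 p_k\to\Box p_k, \label{eq:o2}\\
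&q_n\to a_1,\quad a_k\to b_{k+1},\quad a_{n+1}\to\bar a_{n+1},\quad
 b_{n+1}\to\bar b_{n+1}, \label{eq:o3}\\
&w_i\to\bar w_j. \label{eq:o4}
\end{align}
Counting fresh nouns, each requirement contributes $11$ nouns, and there
are $6n+8$ others, making $39n+8$ in all.

\begin{lemma}\label{lma:oneunsat}
$\Sigma_n$ is unsatisfiable.
\end{lemma}
\begin{proof}
Suppose it has a model. We first show that every element meets every
requirement $C$. If not, some element $\xi$ satisfies $l_0$, $\bar l_1$
and $\bar l_2$, and has a successor $\eta$ satisfying $x_C$. Suppose
$\eta$ satisfies $z$. It has a successor satisfying $\Box y_C$, which by
\eqref{eq:o1} has a successor in turn. So there is a $y_C$ three steps
from $\xi$, contrary to \eqref{eq:gadget}. Suppose $\eta$ satisfies
$\bar z$. Two steps from $\eta$ there is an element satisfying
$\Box y'_C$, which by \eqref{eq:o1} has a successor. So there is a
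$y'_C$ four steps from $\xi$, again contrary to \eqref{eq:gadget}.

By \eqref{eq:o2}, some element satisfies $q_n$ and all the $p_k$. It
satisfies $a_1$. Let $i$ be greatest such that it satisfies $a_i$. By
\eqref{eq:o3} and \eqref{eq:req}, $i\leq n$, and it satisfies $u_i$ and
$b_{i+1}$. Let $j$ be greatest such that it satisfies $b_j$. Then
$i<j\leq n$, and it satisfies $u_j$. By \eqref{eq:req} it satisfies
$w_i$ and $w_j$, contradicting \eqref{eq:o4}.
\end{proof}

\begin{lemma}\label{lma:onefamily}
$\Sigma_n$ has a pigeonhole family of order $n$.
\end{lemma}
\begin{proof}
Let $\sA$ and $\sB$ be letters outside $H$. The domain consists of the
words over $H$ of length at most $n$ and, for each $g\in H^n$, the words
\[ g\sA,\quad g\sA\sA,\quad g\sA\sA\sA,\qquad
   g\sB,\quad g\sB\sA,\quad g\sB\sB,\quad g\sB\sB\sB,\quad g\sB\sB\sB\sB. \]
The verb $r$ relates each word to its one-letter extensions. This is a
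tree, whose leaves are the words $g\sA\sA\sA$, $g\sB\sA$ and
$g\sB\sB\sB\sB$.

In $\fA_h$, let $o$ hold everywhere, and let $z$ hold everywhere except
at the parents of leaves, which are $g\sA\sA$, $g\sB$ and $g\sB\sB\sB$.
None of these has a leaf as a grandchild, so \eqref{eq:o1} holds. Let
$q_k$ hold of the words of length $k$, and $p_k$ of the words whose
$k$th letter is $h_k$. Then \eqref{eq:o2} holds.

The nouns $a_k$, $b_k$, $u_k$ and $w_k$ hold only of words $g\in H^n$.
If $\pi(g)=(i,j)$, let $g$ satisfy $a_k$ just when $k\leq i$, $b_k$ just
when $k\leq j$, $u_k$ just when $k\in\{i,j\}$, and $w_k$ just when it
satisfies both $u_k$ and $p_k$. Then \eqref{eq:o3} holds, and every
element meets every requirement. If $g$ satisfies $w_i$ and $w_j$ with
$i<j$, then $h_i=g_i=g_j=h_j$. So \eqref{eq:o4} holds whenever $h$
separates it.

Let $C=(l_0\Rightarrow l_1\vee l_2)$ be a requirement. If $g\in H^n$
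satisfies $l_1$, let $x_C$ hold of $g\sA$ and $y_C$ of $g\sA\sA\sA$. If
$g$ satisfies $l_2$, let $x_C$ hold of $g\sB$ and $y'_C$ of
$g\sB\sB\sB\sB$. These nouns hold nowhere else. The two right-hand
formulas of \eqref{eq:gadget} are then immediate. The left-hand formula
holds because $l_0$ is confined to $H^n$ and $C$ is met. For the middle
two, if $g\sA$ satisfies $x_C$, then $g\sA\sA$ satisfies $\Box y_C$ and
the leaf $g\sA\sA\sA$ satisfies $\Box y'_C$. If $g\sB$ satisfies $x_C$,
then the leaf $g\sB\sA$ satisfies $\Box y_C$ and $g\sB\sB\sB$ satisfies
$\Box y'_C$.

Give owner $k$ to $p_k$, to $w_k$, and to the eleven nouns contributed
by $u_k\Rightarrow\bar p_k\vee w_k$. The other nouns are ownerless. Then
(P1) holds, and we have verified (P3). For (P2), apply $\sigma$ letter
by letter, fixing $\sA$ and $\sB$.
\end{proof}

\begin{theorem}\label{thm:oneverb}
For every $n\geq2$, there is a finite unsatisfiable set of
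$\cR^\dagger$-formulas with one verb and $39n+8$ nouns, every refutation
of which has width at least $n$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lma:php}, \ref{lma:oneunsat}
and~\ref{lma:onefamily}.
\end{proof}

\begin{corollary}\label{cor:dagger}
In no extension of $\cR^\dagger$ is there a finite set of sound
syllogistic rules which, together with \textup{(RAA)}, refutes every
unsatisfiable set of $\cR^\dagger$-formulas with one verb.
\end{corollary}

\section{Relation to other work}
\paragraph{Negative results for syllogistic systems}
Corollaries~\ref{cor:star} and~\ref{cor:dagger} strengthen the
non-existence results of Sections~5 and~6 of~\cite{phm}. The argument
given there for $\cR^\dagger$ uses two verbs, and determines, partly by
computer, which formulas of the fragment hold in certain structures. It
is therefore tied to the fragment. From it we take the idea that (RAA)
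is powerless against a set which decides every formula and is closed
under the rules. The accepted formulas of Lemma~\ref{lma:php} play the
part of such a set. Pratt-Hartmann uses the same idea for the numerical
syllogistic~\cite{numerical} and the syllogistic with
unity~\cite{unity}.

\paragraph{Enlarging the language}
That extra sentence-forms can restore completeness was first shown
in~\cite{revisited}, and Kruckman and Moss~\cite{km} give another
example. Complexity theory sets conditional limits to this remedy. With
finitely many forms, a refutation-complete direct system puts
satisfiability in \textsc{PTime}, and a complete indirect system puts it
in \textsc{NPTime}, by the arguments of~\cite[Section~3]{hamilton}. With
the hardness results of~\cite{mg,phm}, this rules out direct systems for
such extensions of $\cR^*$ if $\textsc{PTime}\neq\textsc{NPTime}$, and
indirect systems for such extensions of $\cR^\dagger$ if
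$\textsc{NPTime}\neq\textsc{ExpTime}$. Our theorems need neither
hypothesis, and allow infinitely many forms and rules. They do not
conflict with the complete calculi of Moss~\cite{moss}, whose rules for
fresh individual variables are not inferences in our sense.

\paragraph{Proof complexity and algebraic logic}
Coding truth-values by the emptiness of nouns, as in
Section~\ref{sec:star}, goes back to McAllester and Givan~\cite{mg}. The
use of strategies against arbitrary sound inferences of bounded width is
in the spirit of Atserias, Kolaitis and Vardi~\cite{akv}, and the count
in Lemma~\ref{lma:depth} adapts the Prover--Delayer argument of
Pudl\'ak and Impagliazzo~\cite{pi}. Pigeonhole families are related in
spirit to the constructions showing that representable cylindric
algebras have no equational axiomatization with boundedly many
variables, for which see Andr\'eka~\cite{andreka}. Our verbs $r_i$ act
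much like cylindrifications, and the conditions $g_i=g_j$ like
diagonals.

\section{Conclusions}
We have asked how many nouns a single step of a refutation may have to
involve, when there is no restriction on auxiliary sentences or on sound
rules. Figure~\ref{fig:summary} collects the answers. The division of
the six fragments into those with direct refutation systems, those which
need unrestricted \emph{reductio}, and those with no system at all
depends neither on the language in which the rules are written nor on
any conjecture in complexity theory.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Fragment & Direct refutations & With (RAA)\\ \hline
$\cS$, $\cS^\dagger$, $\cR$ & bounded~\cite{phm} & bounded~\cite{phm}\\
$\cR^*$, one or more verbs & $\Theta(m)$ & bounded~\cite{phm}\\
$\cR^\dagger$ or $\cR^{*\dagger}$, one verb & $\Theta(m)$ & $\Theta(m)$\\
$\cR^\dagger$ (large $m$) & between $m-7$ and $m$ & between $m-7$ and $m$\\
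$\cR^{*\dagger}$ & exactly $m$ & exactly $m$\\ \hline
\end{tabular}
\end{center}
\caption{The width needed to refute all finite unsatisfiable sets with
$m$ nouns. Every entry holds in every extension of the fragment.}
\label{fig:summary}
\end{figure}

For $\cR^{*\dagger}$ the answer is exact. We have not determined whether
the loss of seven nouns for $\cR^\dagger$ can be removed altogether, nor
the best constants in the linear bounds.

\end{document}
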